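\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\cO{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\DD{\mathcal{D}}
\def\M{\mathcal{M}}
\def\K{\mathcal{K}}
\def\T{\mathcal{T}}
\def\E{\mathcal{E}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\BL{\mathcal{B}l}
\def\pp{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\pic{\mathrm{Pic}}
\def\Hom{\mathrm{Hom}}
\def\ext{\mathrm{Ext}}
\def\End{\mathrm{End}}
\def\tr{\mathrm{tr}}
\def\id{\mathrm{id}}
\def\lra{\longrightarrow}

\title{A short proof of the self-duality of Coble's quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pauly's theorem on the polar map of Coble's
quartic, for every non-hyperelliptic curve of genus $3$. The two moduli
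spaces of rank $2$ bundles, with trivial and with canonical determinant,
are ruled by $3$-planes which annihilate each other, so the tangent
hyperplanes of one are points of the other. A $2\times 2$ determinant
shows that tangency is a symmetric relation. We also correct the
resolution of the polar map: two blowing-ups suffice when the first center
has a suitable scheme structure, but not when it is reduced.
\end{abstract}

\section{Introduction}

The Kummer variety of a non-hyperelliptic curve $C$ of genus $3$ is the
singular locus of a quartic hypersurface in $\pp^7$, found by Coble
\cite{co}. Narasimhan and Ramanan \cite{nr} recognized this quartic as the
moduli space $\M_0$ of semi-stable rank $2$ bundles over $C$ with trivial
determinant. Pauly \cite{p} proved that its dual is the moduli space
$\M_\omega\cong\M_0$ of bundles with canonical determinant. His theorem
also describes the polar map $\DD$: where it is an isomorphism, what it
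contracts, what it means for bundles, and how it is resolved.

\bigskip

Pauly constructs the bundle $\DD(E)$ from the kernel of an evaluation map.
He studies its stability by the base-point-free pencil trick, constructs
an inverse map, and treats the exceptional divisor by means of Hecke lines
and the normal bundle of a space sextic. Benedetti, Bolognesi, Faenzi and
Manivel (\cite{bbfm} section 3.3) later gave a short proof of the
birational statement for a general curve. It starts from the description
of the quartic as an orbital degeneracy locus of a four-form in eight
variables, and passes from a flag to its annihilator.

\bigskip

In this note we prove the detailed statement (Theorem \ref{main}) for every
$C$, without any of these constructions. There are three steps. First, a
tangent hyperplane to $\M_0$ contains a $3$-plane of extensions, and the
hyperplanes containing that $3$-plane are visibly points of $\M_\omega$.
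Secondly, $F$ is the tangent hyperplane at $E$ if \emph{and only if}
$\dim H^0(C,E\otimes F)\geq 4$. This condition is symmetric, which gives
the inverse of $\DD$, and for decomposable $F$ it gives the trisecants.
Thirdly, the graph of $\DD$ is the blowing-up of either quartic along its
Kummer variety. This gives both the image of the exceptional divisor and
its degree $8=3\cdot 3-1$.

\bigskip

The use of extension spaces and the ``if'' half of the second step are
Pauly's ideas. For the converse we follow the method of Kempf \cite{k} and
Laszlo \cite{la1} for Riemann's singularity theorem. The skew-symmetric map
which occurs there was used for another purpose by Hitchin (\cite{h}
section 5.2). No result of \cite{p} is assumed.

\bigskip

One point of the original theorem needs a correction. Its last part
resolves $\DD$ by blowing up first the $64$ singular points of the Kummer
variety and then the Kummer variety itself. If the $64$ points are taken
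reduced, as in \cite{p} section 3.3, this is false (Proposition
\ref{reduced}). We prove that it is true when they are given the scheme
structure of their first order neighbourhood in the Kummer variety.

\section{Known results on Coble's quartic}

We collect the facts that will be used. The results quoted here all predate
\cite{p} and belong to its starting material as well. We work over $\CC$,
write $h^0(V)$ for $\dim H^0(C,V)$, and omit the sign $\otimes$ before a
line bundle.

\subsection{The two moduli spaces}

Let $\omega$ be the canonical bundle of $C$, let $\Theta\subset\pic^2(C)$
be the Theta divisor, and let $\Theta_0\subset\pic^0(C)$ be a symmetric
translate. The linear systems $|2\Theta|$ and $|2\Theta_0|$ are dual
projective spaces of dimension $7$. By \cite{nr} the theta maps embed the
moduli spaces as irreducible normal quartics
$$\M_0\subset|2\Theta|,\qquad \M_\omega\subset|2\Theta_0|=|2\Theta|^*.$$
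We write $\LL$ for the hyperplane bundle on either of them. Their smooth
loci are the stable loci $\M_0^s$ and $\M_\omega^s$. The complements are
the Kummer threefolds
$$\K_0=\{[N\oplus N^{-1}] \mid \deg N=0\},\qquad
\K_\omega=\{[M\oplus\omega M^{-1}] \mid \deg M=2\}.$$
Thus every moduli point is represented by a unique poly-stable bundle.

If $\kappa$ is a theta-characteristic, $E\mapsto E\kappa$ is a projective
isomorphism from $\M_0$ to $\M_\omega$. The substitution
$(E,F)\mapsto(F\kappa^{-1},E\kappa)$ preserves $E\otimes F$ and the
duality. So we may exchange the roles of $\M_0$ and $\M_\omega$ in any
statement, and we refer to this as \emph{symmetry}.

\subsection{Local equations}\label{local}

Let $\Sigma=\{[N\oplus N] \mid N^2=\cO\}$ be the set of the $64$ singular
points of $\K_0$. By \cite{la2} Theorem 6 bis, in suitable \'etale local
coordinates on $\pp^7$ the equation of $\M_0$ is
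\begin{itemize}
\item[(i)] $T^2=\det[T_{ij}]$ at a point of $\Sigma$, with $[T_{ij}]$ a
symmetric $3\times3$ matrix;
\item[(ii)] a quadratic form of rank $4$ at a point of
$\K_0\setminus\Sigma$.
\end{itemize}
In case (i) the partial derivatives generate the same ideal as $T$ and the
$2\times2$ minors of $[T_{ij}]$. In both cases they generate a prime ideal.
Hence the eight polar cubics of the quartic generate the ideal sheaf $\I$
of $\K_0$ in $\M_0$.

\subsection{Extension spaces and trisecants}\label{ruling}

For $L\in\pic^1(C)$, let $\pp_0(L)=\pp H^1(L^{-2})$ and
$\pp_\omega(L)=\pp H^1(\omega^{-1}L^2)$ be the spaces of non-split
extensions
\begin{equation}\label{ext}
0\to L^{-1}\to E\to L\to0\qquad\text{and}\qquad
0\to L\to F\to\omega L^{-1}\to0 .
\end{equation}
These bundles are semi-stable, and the classifying maps embed $\pp_0(L)$ in
$\M_0$ and $\pp_\omega(L)$ in $\M_\omega$ as linear spaces of dimension
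$3$. The space $\pp_0(L)=|\omega L^2|^*$ meets $\K_0$ in the image of the
natural map $\varphi:C\to|\omega L^2|^*$, and
$\varphi(p)=[L(-p)\oplus L^{-1}(p)]$ (\cite{b} Lemme 3.6, \cite{opp}
section 1). By Nagata's theorem \cite{n}, the spaces $\pp_0(L)$ cover
$\M_0$ and the spaces $\pp_\omega(L)$ cover $\M_\omega$.

\bigskip

The span $\overline Z\subset\pp_0(L)$ of an effective divisor $Z$ on $C$ is
\begin{equation}\label{span}
\overline Z=\pp\ker\big(H^1(L^{-2})\lra H^1(L^{-2}(Z))\big).
\end{equation}
If $\deg Z=3$, it is a line exactly when $L^{-2}(Z)=\cO(u)$ for some
$u\in C$. Putting $M=L(u)$, we see that these lines are
\begin{equation}\label{tri}
\overline Z\subset\pp_0(M(-u)),\qquad M\in\pic^2(C),\quad u+Z\in|M^2|.
\end{equation}
They form the $4$-dimensional family of trisecants of $\K_0$ (\cite{opp}
section 2), and their union is the \emph{trisecant scroll}
$\T_0\subset\M_0$. The scroll $\T_\omega\subset\M_\omega$ is defined by
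symmetry.

The triples $(M,u,Z)$ form a finite cover of $C\times\mathrm{Sym}^3C$, so
$\T_0$ is closed and of dimension at most $5$. It contains $\K_0$. Indeed,
given $L$ and $p$, the curve $\{L^2(u-p)\mid u\in C\}$ meets the ample
divisor $\Theta$, and this yields a trisecant through $\varphi(p)$.

\subsection{Hyperplane sections as Theta divisors}\label{theta}

Let $F$ be semi-stable with determinant $\omega$. The point $[F]$ is a
hyperplane of $|2\Theta|$, which cuts out a divisor $\Delta(F)$ on $\M_0$.
We need two facts, both valid in any genus.
\begin{itemize}
\item[(a)] For $E\in\M_0^s$ the number $h^0(E\otimes F)$ is even (Mumford's
parity theorem \cite{m}).
\item[(b)] On $\M_0^s$, the determinantal divisor
$\{E\mid h^0(E\otimes F)>0\}$ equals $2\Delta(F)$ (\cite{b} section 2; see
\cite{ls} for the Pfaffian square root in general).
\end{itemize}
We recall the standard local form of a determinantal divisor (\cite{k},
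\cite{la1}). Let $E$ be stable and $h=h^0(E\otimes F)$. Near $E$, the
cohomology of a local universal family tensored with $F$ is computed by an
$h\times h$ matrix $A$ of functions vanishing at $E$. The divisor has
equation $\det A$. The derivative of $A$ along
$\xi\in T_E\M_0=H^1(\End_0E)$ is the cup-product
$\xi:H^0(E\otimes F)\to H^1(E\otimes F)$.

\section{Self-duality}

\subsection{The main theorem}

The polar map $\DD:\M_0^s\to|2\Theta_0|$ sends a smooth point of $\M_0$ to
its tangent hyperplane. Let $\DD':\M_\omega^s\to|2\Theta|$ be the polar map
of $\M_\omega$. Both are given by cubics. We write $\mathfrak m$ for the
ideal sheaf of the reduced set $\Sigma\subset\M_0$ and put
$$\mathfrak a=\I+\mathfrak m^2 .$$
This ideal defines the first order neighbourhood of $\Sigma$ in $\K_0$.

\begin{thm}[Self-duality; \cite{p} Theorem 3.1]\label{main}
The polar map $\DD$ is birational from $\M_0$ onto $\M_\omega$, so these two
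hypersurfaces are dual to each other. Moreover:
\begin{enumerate}
\item $\DD$ induces an isomorphism from $\M_0\setminus\T_0$ onto
$\M_\omega\setminus\T_\omega$.
\item The scroll $\T_0$ is a prime divisor in $|\LL^8|$, and $\DD$ contracts
it onto $\K_\omega$.
\item For every stable $E\in\M_0$, the poly-stable bundle $F$ representing
$\DD(E)$ satisfies $h^0(E\otimes F)\geq4$. If $E\notin\T_0$, the maximum of
$h^0(E\otimes F)$ over the stable bundles $F\in\M_\omega$ is $4$, and it is
attained only at $F=\DD(E)$.
\item Let $\BL_s(\M_0)$ be the blowing-up of $\M_0$ at the singular points
of $\K_0$, with the scheme structure given by $\mathfrak a$. The proper
transform $\widetilde\K_0$ of $\K_0$ is smooth. On the blowing-up
$\widetilde\M_0$ of $\BL_s(\M_0)$ along $\widetilde\K_0$, the map $\DD$
extends to a morphism $\widetilde\DD:\widetilde\M_0\to\M_\omega$. It sends
the exceptional divisor $\E$ over $\widetilde\K_0$ onto $\T_\omega$.
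\end{enumerate}
\end{thm}

\subsection{The tangent hyperplanes}

\begin{lem}\label{perp}
The hyperplanes containing $\pp_0(L)$ are exactly the points of
$\pp_\omega(L)$. Consequently $\DD(\M_0^s)\subset\M_\omega$.
\end{lem}

\begin{proof}
For $E$ and $F$ as in \eqref{ext}, the composite $E\to L\to F$ is a nonzero
element of $\Hom(E,F)=H^0(E\otimes F)$. By \ref{theta}(b) the hyperplane
$[F]$ contains the stable points of $\pp_0(L)$, hence all of $\pp_0(L)$.
The hyperplanes through a $\pp^3$ in $\pp^7$ form a $\pp^3$, which must
therefore be $\pp_\omega(L)$. Finally, a stable $E$ lies in some linear
space $\pp_0(L)\subset\M_0$, and the tangent hyperplane at $E$ contains
that space.
\end{proof}

To identify the point $\DD(E)\in\M_\omega$ we use an elementary property of
stable bundles.

\begin{lem}\label{pencil}
Let $E\in\M_0$ be stable and let $N$ be a line bundle with $\deg N\leq2$
and $h^0(EN)\geq2$. Then $\deg N=2$, and $\cO(u)$ is a subbundle of $EN$
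for some $u\in C$.
\end{lem}

\begin{proof}
Line subbundles of $EN$ have degree less than $\deg N$. As $EN$ has a
section, $\deg N>0$. A line bundle of degree at most $1$ has $h^0\leq 1$,
so two independent sections $s,t$ of $EN$ give a nonzero section
$s\wedge t$ of $N^2$. This section has a zero $u$, and some nonzero
combination of $s$ and $t$ vanishes at $u$. The line subbundle it generates
has degree at least $1$. Hence $\deg N=2$ and the subbundle is $\cO(u)$.
\end{proof}

\begin{prop}\label{crit}
Let $E\in\M_0$ be stable and $F\in\M_\omega$ poly-stable. Then
$$\DD(E)=[F]\quad\Longleftrightarrow\quad h^0(E\otimes F)\geq4 .$$
\end{prop}

\begin{proof}
We use the notation of section \ref{theta}. The hyperplane $[F]$ is tangent
at $E$ if and only if $\Delta(F)$ has multiplicity at least $2$ at $E$,
that is, $\det A$ vanishes to order at least $4$. This holds if $h\geq4$
and fails if $h=0$. Since $h$ is even, it remains to show that it fails for
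$h=2$.

For $t\in\Hom(E,F)$ let $t^\dagger\in\Hom(F,E\omega)$ be the adjugate, so
that $t^\dagger t$ and $tt^\dagger$ are multiplication by
$\det t\in H^0(\omega)$. The map $t\mapsto t^\dagger$ identifies
$\Hom(E,F)$ with the Serre dual of $\ext^1(E,F)$. So the derivative of $A$
along $\xi$ is, up to sign, the bilinear form
$$\beta_\xi(s,t)=\tr(t^\dagger s\,\xi)\in H^1(\omega)=\CC .$$
It is alternating, because $s^\dagger s$ is scalar and $\xi$ is trace-free.
If $s,t$ is a basis of $\Hom(E,F)$, the quadratic term of $\det A$ is
therefore $\beta_\xi(s,t)^2$. Suppose that it vanishes for all $\xi$. By
Serre duality the trace-free part of $t^\dagger s$ is zero. Thus, for some
$\lambda\in H^0(\omega)$,
$$t^\dagger s=\lambda\cdot\id_E,\qquad\text{and so}\qquad
(\det t)\,s=\lambda\,t .$$

If $\det t\neq0$, then $s=ft$ for a non-constant rational function $f$. Its
divisor of poles $P$ has degree at least $3$, as $C$ is not hyperelliptic.
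Since $s$ is regular, $t$ vanishes on $P$, so $\det t$ vanishes on $2P$.
This contradicts $\deg\omega=4$.

If $\det t=0$, then $\lambda=0$. So $s$ and $t$ both take values in the
line subbundle $N=\ker t^\dagger$ of $F$, and $h^0(EN)\geq2$. By
semi-stability $\deg N\leq 2$, and Lemma \ref{pencil} gives $\deg N=2$. As
$F$ is poly-stable, $F=N\oplus\omega N^{-1}$. But for any $N$ of degree
$2$, Riemann-Roch and Serre duality give
\begin{equation}\label{split}
h^0\big(E\otimes(N\oplus\omega N^{-1})\big)=2\,h^0(EN).
\end{equation}
Hence $h\geq4$, again a contradiction.
\end{proof}

\subsection{The fibres of $\DD$}

\begin{lem}\label{fibre}
For $M\in\pic^2(C)$, the fibre of $\DD$ over $[M\oplus\omega M^{-1}]$
consists of the stable points of the trisecants \eqref{tri} attached to
$M$. It is non-empty and has dimension at most $3$. In particular
$\DD^{-1}(\K_\omega)=\T_0\setminus\K_0$.
\end{lem}

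\begin{proof}
By Proposition \ref{crit} and \eqref{split}, the fibre is the set of stable
$E$ with $h^0(EM)\geq2$. By Lemma \ref{pencil}, such an $E$ lies in
$\pp_0(M(-u))$ for some $u$. Now let $e$ be any stable point of
$\pp_0(M(-u))$, and tensor the corresponding extension with $M$:
$$0\lra\cO(u)\lra EM\lra M^2(-u)\lra0 .$$
Since $h^0(\cO(u))=1$, we have $h^0(EM)\geq2$ if and only if some nonzero
section of $M^2(-u)$ lifts to $EM$. A section with divisor $Z$ lifts if and
only if its product with $e$ is zero, which by \eqref{span} means
$e\in\overline Z$ (this is the criterion of \cite{ln}). The first assertion
follows.

The system $|M^2|$ has dimension $1$ or $2$, and each of its divisors gives
finitely many trisecants. Every trisecant has stable points, because the
irreducible non-degenerate curve $\varphi(C)$ contains no line. This proves
the second assertion.
\end{proof}

\begin{proof}[Proof of parts (1) and (3)]
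As $\K_0\subset\T_0$, Lemma \ref{fibre} says that $\M_0\setminus\T_0$ is
the set of stable $E$ for which $\DD(E)$ is stable. By symmetry the same
holds for $\M_\omega\setminus\T_\omega$ and $\DD'$. For $E$ and $F$ both
stable, Proposition \ref{crit} and its symmetric version give
$$\DD(E)=F\quad\Longleftrightarrow\quad h^0(E\otimes F)\geq4
\quad\Longleftrightarrow\quad\DD'(F)=E .$$
So $\DD$ and $\DD'$ are inverse morphisms between $\M_0\setminus\T_0$ and
$\M_\omega\setminus\T_\omega$. These open sets are dense, since the scrolls
have dimension at most $5$. This proves (1) and the birationality.

Part (3) follows from Proposition \ref{crit} once we know that
$h^0(E\otimes F)\leq4$ for $E$ and $F$ stable. Write $F$ as in \eqref{ext}.
Riemann-Roch and Lemma \ref{pencil} give
\[
h^0(E\otimes F)\leq h^0(EL)+h^0(E\omega L^{-1})=2\,h^0(EL)+2\leq4 .\qedhere
\]
\end{proof}

\subsection{Blowing-up}

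\begin{lem}\label{chart}
The variety $\widetilde\K_0$ is smooth and $\I$ becomes invertible on
$\widetilde\M_0$. The divisor $\E$ is irreducible, and it is smooth over
$\K_0\setminus\Sigma$.
\end{lem}

\begin{proof}
Since $\I\subset\mathfrak a$, on $\BL_s(\M_0)$ the ideal generated by $\I$
is the product of the invertible ideal generated by $\mathfrak a$ and an
ideal $\J$. We show that $\J$ is the ideal of $\widetilde\K_0$. This is
clear away from $\Sigma$, where by \ref{local}(ii) the divisor $\E$ is a
bundle of smooth quadric surfaces.

At a point of $\Sigma$ we use \ref{local}(i). The ideal $\mathfrak a$ is
generated by $T$ and the squares of the linear forms $z$ in the $T_{ij}$.
On the chart where $T$ generates it, $\J$ is the unit ideal. On the chart
where $z^2$ generates it, we have $T=z^2t$ and $T_{ij}=zt_{ij}$, and the
matrix $[t_{ij}]$ is nowhere zero. The equation of $\BL_s(\M_0)$ and the
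ideal $\J$ are
$$zt^2=\det[t_{ij}],\qquad
\J=\big(t,\ 2\times2\text{ minors of }[t_{ij}]\big).$$
At a zero of $\J$ the symmetric matrix $[t_{ij}]$ has rank $1$, so one of
its diagonal entries is nonzero. We may thus take $z=T_{11}$ and
$t_{11}=1$. Put
$$a=t_{22}-t_{12}^2,\qquad b=t_{23}-t_{12}t_{13},\qquad
c=t_{33}-t_{13}^2 .$$
In the coordinates $z,t_{12},t_{13},t,a,b,c$ we obtain
\begin{equation}\label{quadric}
zt^2=ac-b^2,\qquad\J=(t,a,b,c).
\end{equation}
So $\J$ defines a smooth threefold in which $\{z\neq0\}$ is dense, and this
threefold is $\widetilde\K_0$. By \eqref{quadric} the fibres of
$\E\to\widetilde\K_0$ are quadric surfaces of rank at least $3$. They are
all irreducible, hence so is $\E$.
\end{proof}

\begin{proof}[Proof of parts (2) and (4)]
Since $\I$ is the base ideal of $\DD$, Lemma \ref{chart} shows that
$\widetilde\DD$ is a morphism. By Lemma \ref{fibre}, $\DD$ contracts $\T_0$
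onto $\K_\omega$. By symmetry it only remains to prove that $\T_\omega$ is
a prime divisor in $|\LL^8|$ and equals $\widetilde\DD(\E)$.

Let $\Gamma\subset\M_0\times\M_\omega$ be the closure of the graph of
$\DD$, with projections $\pi_0$ and $\pi_\omega$. As the polar cubics
generate $\I$, the map $\pi_0$ is the blowing-up of $\I$, and its
exceptional Cartier divisor $X$ satisfies
\begin{equation}\label{class}
\cO_\Gamma(X)=\pi_0^*\LL^3\otimes\pi_\omega^*\LL^{-1}.
\end{equation}
Over $\M_0\setminus\Sigma$ the triple $(\Gamma,X,\pi_\omega)$ coincides
with $(\widetilde\M_0,\E,\widetilde\DD)$.

By (1), $\Gamma$ is also the closure of the graph of $\DD'$. So
$\pi_\omega$ identifies an open subset of $\Gamma$ with $\M_\omega^s$. On
this subset $\pi_0=\DD'$, and hence $\pi_0^*\LL=\LL^3$. Let $Y$ be the
restriction of $X$ to $\M_\omega^s$. By \eqref{class},
$$\cO(Y)=\LL^{9}\otimes\LL^{-1}=\LL^8 .$$
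By the symmetric version of Lemma \ref{fibre}, the support of $Y$ is
$\T_\omega\setminus\K_\omega$, and the part of $Y$ lying over $\Sigma$ has
dimension at most $3$. Since $Y$ is non-empty and of pure dimension $5$,
the rest of $Y$ is dense in $Y$. It is also an open subscheme of the smooth
locus of the irreducible divisor $\E$. Therefore $Y$ is a prime divisor,
and its closure in $\M_\omega$ is $\widetilde\DD(\E)$. This closure is
$\T_\omega$, because every trisecant has stable points. It lies in
$|\LL^8|$, because $\M_\omega$ is normal and $\K_\omega$ has codimension
$3$. Theorem \ref{main} is proved.
\end{proof}

\subsection{A remark on the first center}

We finally explain why the scheme structure on $\Sigma$ cannot be dropped
from part (4).

\begin{prop}\label{reduced}
Blow up $\M_0$ along the reduced set $\Sigma$, and then along the proper
transform of $\K_0$. The polar map does not extend to a morphism on the
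resulting variety.
\end{prop}

\begin{proof}
In the coordinates of \ref{local}(i), consider for $\gamma\in\CC$ the arc
$$T=\gamma\epsilon^2,\qquad
[T_{ij}]=\mathrm{diag}(\epsilon,\epsilon,\gamma^2\epsilon^2).$$
It lies on $\M_0$, and in $\M_0^s$ for $\epsilon\neq0$. All these arcs have
the same tangent vector $(0,\mathrm{diag}(1,1,0))$ at $\epsilon=0$, so
their lifts to the first blowing-up pass through one point $y$. As
$\mathrm{diag}(1,1,0)$ has rank $2$, the point $y$ is not on the proper
transform of $\K_0$, and the second blowing-up is an isomorphism near $y$.
Along the arc,
$$d\big(T^2-\det[T_{ij}]\big)=
\epsilon^2\,(2\gamma\,dT-dT_{33})+O(\epsilon^3).$$
So the limit of the tangent hyperplanes depends on $\gamma$, and $\DD$ has
no continuous extension to $y$.
\end{proof}

In \cite{p} section 3.3 the polar cubics are said to induce, over a point
of $\Sigma$, the linear system of the six $2\times2$ minors. This leaves
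out the derivative with respect to $T$, which vanishes only to first order.
Blowing up $\mathfrak a$ instead of $\mathfrak m$ gives $T$ the same order
as the minors. The two constructions agree over $\M_0\setminus\Sigma$. So
with reduced centers it is still true that the polar map, as a rational
map, sends the exceptional divisor lying over $\K_0\setminus\Sigma$ onto a
dense subset of $\T_\omega$.

\end{document}
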